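\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}{\noindent{\bf Proof} }{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\newcommand{\sast}{_{\ast}}
\begin{document}

\title{\large\bf On the order of finite induced crossed modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sharp bound is proved for the order of a crossed module induced from a finite one by a morphism of finite index. It follows from a sharp form of Dietzmann's lemma on groups generated by finite conjugacy classes, in which the transpositions of a symmetric group are extremal. The bound is applied to second homotopy groups of adjunction spaces and mapping cones.
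\end{abstract}

\section*{Introduction}

The second relative homotopy group of a pair of spaces is the example which led Whitehead \cite{W} to the notion of crossed module. Brown and Higgins \cite{BH} showed that gluing such a pair to another space has a purely algebraic effect: a crossed module $\mu:M\to P$ is replaced by the crossed module $\iota\sast M\to Q$ {\em induced} by a morphism of groups $\iota:P\to Q$. The basic finiteness result for this construction is due to Brown and Wensley \cite[Theorem 2.1]{BW1}.

\medskip\noindent{\bf Theorem BW} {\em If $M$ and the index $n=[Q:\iota P]$ are finite, then $\iota\sast M$ is finite.}

\medskip\noindent Their proof collects each element into an ordered word, as in Dietzmann's lemma \cite{Di}, and so gives $|\iota\sast M|\le |M|^n$. Farjoun and Segev \cite{FS} use the same method for $M=P$, and identify the kernel of $\iota\sast P\to Q$ when $\iota P$ normally generates $Q$. Exact calculations for normal subgroups and for small groups are in \cite{BW2,BW3}. We know of no general bound in the literature better than $|M|^n$.

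Our aim is to find the true size of $\iota\sast M$. Let $N$ be the normal closure of $\iota\mu M$ in $Q$, and factor the index as $n=tm$, where
\begin{equation}\label{tm}
t=[Q:(\iota P)N],\qquad m=[(\iota P)N:\iota P].
\end{equation}
The growth is exponential in $t$, but far slower in $m$. We write $k!$ for $\Gamma(k+1)$.

\medskip\noindent{\bf Theorem \ref{main}} {\em Let $M$ and $n$ be finite, and let $k\ge2$ be the real number with $k(k-1)/2=m$. Then
$$|\iota\sast M|\le\Bigl(k!\,\bigl(|M|/2\bigr)^{k-1}\Bigr)^{t}.$$
Equality is attained for every $t$, every integer $k\ge2$ and every even value of $|M|$.}

\medskip\noindent For $M\ne1$ this agrees with $|M|^n$ when $m=1$ and is smaller otherwise. It is at most $(|M|\sqrt m)^{t\sqrt{2m}}$. For instance, if $|M|=2$, $t=1$ and $n=45$, then the bound $2^{45}$ is replaced by the exact maximum $10!$. When $|M|$ is odd or $k$ is not an integer the bound holds, but we do not determine the exact maximum.

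The theorem is deduced from a result on finite groups, Theorem \ref{group}, whose proof occupies sections \ref{gen}--\ref{proof}. Its first ingredient is a sharp bound for the number of conjugates needed to generate a normal closure. This is elementary, and rests on Wielandt's zipper lemma. The order bound also uses the classification of finite simple groups, through the facts collected in section \ref{simple}.

\section{Crossed modules and induced crossed modules}

We begin with the definitions, two general properties of induced crossed modules, and the examples which will turn out to be extremal. Actions are on the right, and $[x,y]=x^{-1}x^y$.

A {\em crossed $P$-module} is a morphism of groups $\mu:M\to P$ with an action of $P$ on $M$ such that, for $x,y\in M$ and $p\in P$,
\begin{itemize}
\item CM1) $\mu(x^p)=p^{-1}(\mu x)p$,
\item CM2) $y^{-1}xy=x^{\mu y}$.
\end{itemize}
The kernel of $\mu$ is then central. Given $\iota:P\to Q$, the {\em induced crossed module} $\partial:\iota\sast M\to Q$ comes with a morphism of crossed modules $(\bar\iota,\iota)$ from $\mu$, which is universal among the morphisms over $\iota$ from $\mu$ to crossed $Q$-modules \cite{BH}. The symbols $N,t,m$ always have the meaning given in (\ref{tm}).

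\begin{prop}\label{classes}
The image of $\partial$ is $N$. If $[Q:\iota P]$ is finite, then $\iota\sast M$ is generated by the conjugates of $t$ subgroups, each of which is a quotient of $M$ and has at most $m$ conjugates.
\end{prop}

\begin{proof}
The subgroups $M_q=(\bar\iota M)^q$, $q\in Q$, generate a crossed $Q$-module through which $\bar\iota$ factors. By the universal property they generate $\iota\sast M$, and so the image of $\partial$ is $N$. Now $M_q$ depends only on the coset $(\iota P)q$, and CM2) gives $c^{-1}M_qc=M_{q\partial c}$ for $c\in\iota\sast M$. The normal subgroup $N$ has $t$ orbits on these cosets, each of length $m$. Take one $M_q$ for each orbit.
\end{proof}

The next observation is a routine consequence of the universal property and a theorem of Schur. It explains the role of $t$, and shows exactly what is needed for finiteness.

\begin{prop}
Let $P_0=\iota^{-1}N$ and $M_0=M/[M,P_0]$. The abelianisation of $\iota\sast M$ is a direct sum of $t$ copies of $M_0$. Hence $\iota\sast M$ is finite if and only if $N$ is finite and either $M_0$ is trivial or both $M_0$ and $t$ are finite.
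\end{prop}

\begin{proof}
By CM2), $M_0$ is a $P/P_0$-module and $(\iota\sast M)^{\rm ab}$ is a $Q/N$-module. For any $Q/N$-module $A$, the projection $A\times N\to Q$ is a crossed module. The universal property, applied to it, identifies $Q$-maps $(\iota\sast M)^{\rm ab}\to A$ with $P$-maps $M_0\to A$. So $(\iota\sast M)^{\rm ab}$ is the module induced from $M_0$ along the injection $P/P_0\to Q/N$, which has index $t$. If $N$ is finite, then the centre of $\iota\sast M$ has finite index, and the derived subgroup is finite by Schur's theorem.
\end{proof}

\begin{example}\label{ex}
{\rm Let $k\ge2$ and $u,t\ge1$ be integers. Let $W$ be the group of vectors in $(\mathbb Z/u)^k$ with coordinate sum $0$, and let $G=W\rtimes S_k$. The vector $(1,-1,0,\dots,0)$ and the transposition $(12)$ generate a subgroup $M$ of order $2u$, whose conjugates generate $G$. It is normal in $H=W\rtimes(S_2\times S_{k-2})$, which has index $\binom k2$. Put
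$$Q=G\wr C_t,\qquad P=H\times G^{t-1},$$
regard $M$ as a subgroup of the first factor, and let $\mu,\iota$ be the inclusions. Then $N=G^t$ contains $P$ and has index $t$ in $Q$, and $m=\binom k2$. By Proposition \ref{classes},
$$|\iota\sast M|\ge|N|=\bigl(k!\,u^{k-1}\bigr)^t.$$}
\end{example}

\section{On the order of induced crossed modules}

In this section we reduce the main theorem to group theory, and record the numerical estimates needed later. For real $x,a\ge1$ put
$$\kappa(x)=\tfrac12\bigl(1+\sqrt{1+8x}\bigr),\qquad F(x)=\kappa(x)!,\qquad f(x,a)=F(x)\,(a/2)^{\kappa(x)-1}.$$
Thus $\kappa(\binom k2)=k$ and $F(\binom k2)=k!$. Since $\log y!$ is convex, for $y\ge1$ we have
\begin{equation}\label{gamma}
(y+h)!\ge y!\,y^h\quad(h\ge0),\qquad (y+h)!\ge y!\,(y+1)^h\quad(h\ge1).
\end{equation}
It follows that $f$ is increasing in both variables, and $f(x,a)\ge f(1,a)=a$.

\begin{thm}\label{main}
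Let $\mu:M\to P$ be a crossed module and $\iota:P\to Q$ a morphism of groups, with $M$ and $[Q:\iota P]$ finite. Then $|\iota\sast M|\le f(m,|M|)^t$. Equality is attained for every $t$, every $m=\binom k2$ with $k\ge2$ an integer, and every even value of $|M|$.
\end{thm}

\begin{proof}
The group $\iota\sast M$ is finite by Theorem BW. The bound follows from Proposition \ref{classes} and Theorem \ref{group} below, and Example \ref{ex} attains it.
\end{proof}

\begin{thm}\label{group}
Let the finite group $G$ be generated by the conjugates of subgroups $M_1,\dots,M_t$, where $M_j$ has order $a_j$ and has $n_j$ conjugates. Then
$$|G|\le\prod_{j=1}^t f(n_j,a_j).$$
\end{thm}

\noindent This is proved in section \ref{proof}. Dietzmann's argument gives $\prod a_j^{n_j}$.

\begin{rem}
{\rm For real $k>2$, comparison of logarithmic derivatives gives $k!<2^{k(k-1)/2}$ and $k!<k^{k-1}$. If $k=\kappa(m)$, then $k-1\le\min(m,\sqrt{2m})$ and $k\le2\sqrt m$. So for $a\ge2$ and $m>1$ we have $f(m,a)<a^m$ and $f(m,a)\le(a\sqrt m)^{\sqrt{2m}}$, as stated in the Introduction.}
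\end{rem}

For $s,x\ge1$ put
$$\rho(s,x)=F(sx)/F(x),\qquad\delta(s,x)=\kappa(sx)-\kappa(x).$$
Both $\kappa$ and $\log F$ are increasing convex functions of $\log x$. Therefore $\rho$ and $\delta$ increase with $x$, while $\log\rho/\log s$ and $\delta/\log s$ increase with $s$. The equation $\kappa(\kappa-1)=2x$ gives
\begin{equation}\label{root}
\kappa(sx)-1\ge\sqrt s\,(\kappa(x)-1).
\end{equation}
We shall use the following values of the gamma function:
$$F(2)>3.5,\quad F(4)>9.7,\quad F(5)>15.4,\quad F(9)>81.7,\quad F(12)>251,\quad F(18)>1948.$$

\begin{lem}\label{num}
Let $s,d$ be positive integers and let $x\ge\binom{d+1}2$.
\begin{enumerate}
\item[\rm(i)] $\rho(s,x)\ge F(s)/2\ge3s/4$, and $F(s)/2\ge s$ if $s\ge3$.
\item[\rm(ii)] If $s,d\ge2$, then $2^{\delta(s,x)}\ge s$ and $\rho(s,x)\ge s^{d+1}/2$.
\item[\rm(iii)] If $s\ge25$, then $\rho(s,x)\ge s^{d+3/2}$ and $\kappa(sx)-1\ge d+3/2$.
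\item[\rm(iv)] $F(y)>2y^c$ for all $y\ge y_0$ if $(c,y_0)$ is one of $(2,15)$, $(3,30)$, $(4,55)$, $(5,78)$, $(6,120)$, $(8,231)$, or if $c\ge6$ is an integer and $y_0=9c^2/2$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $x=\binom{d+1}2$, so that $\kappa(x)=d+1$.

(i) We have $\rho(s,1)=F(s)/2$, and this equals $s$ at $s=3$. The cases $s=1,2$ are immediate.

(ii) The first inequality follows from $\delta(2,3)=1$. For $d=2$, the function $\log(2\rho(s,3)/s^3)$ is convex in $\log s$, zero at $s=2$, and positive at $s=3$ because $F(9)>81$. For $d=3$ we have $\rho(2,6)>8$ and $\rho(3,6)>3^4$, whence $\rho(s,6)>s^4$ for $s\ge3$. For $d\ge4$, (\ref{gamma}) and (\ref{root}) give $\rho(s,x)\ge6^{(\sqrt s-1)d}$. It remains to note that $6^{\sqrt s-1}\ge s(s/2)^{1/4}$ for $s\ge2$. This holds at $s=2$, and the ratio of the two sides increases since $\frac12\sqrt2\log6>\frac54$.

(iii) We may take $s=25$, and then $\kappa(sx)-1\ge5d$. For $d=1$ we have $F(25)\ge7!\sqrt7>2\cdot5^5$. For $d\ge2$ we have $\rho(25,x)\ge(5d+1)!/(d+1)!\ge5^{4d-1}\ge5^{2d+3}$.

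(iv) Since $F(y)/2=\rho(y,1)$, it is enough to check $y=y_0$. In the six listed cases $F(y_0)$ is at least $6!$, $8!\,8^{1/4}$, $11!$, $13!$, $16!$, $22!$ respectively. In the last case $F(y_0)>(3c)!>c^{3c}>2(9c^2/2)^c$.
\end{proof}

\section{Topological applications}

Let $(B,V)$ be a $1$-connected cofibred pair, let $V\to A$ be a map, and suppose that $A,B,V$ are path-connected. Put $X=A\cup_VB$. Theorem D of \cite{BH} states that $\pi_2(X,A)$ is the crossed module induced from $\pi_2(B,V)\to\pi_1V$ by $\iota:\pi_1V\to\pi_1A$. So Theorem \ref{main} has the following consequence, with $t$ and $m$ formed from these data.

\begin{cor}\label{top}
If $\pi_2(B,V)$ has finite order $a$, and the image of $\pi_1V$ has finite index in $\pi_1A$, then $|\pi_2(X,A)|\le f(m,a)^t$.
\end{cor}

Every crossed module arises from a pair of spaces, so this bound is attained in the cases listed in Theorem \ref{main}. We write $\Gamma V$ for the cone on $V$.

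\begin{cor}
Let $P$ be a finite subgroup of finite index in $Q$, with normal closure $N$. Put $m=[N:P]$ and $X=BQ\cup\Gamma BP$. Then
$$|\pi_2X|\le\frac{f(m,|P|)^{|\pi_1X|}}{m\,|P|}.$$
\end{cor}

\begin{proof}
Here $\pi_1X=Q/N$ has order $t$. Since $\pi_2BQ=0$, the group $\pi_2X$ is the kernel of the surjection $\pi_2(X,BQ)\to N$. Apply Corollary \ref{top}.
\end{proof}

\section{Generation by conjugates}\label{gen}

We use Wielandt's zipper lemma \cite[Theorem 2.9]{Is}: {\em if a subgroup of a finite group $H$ is not subnormal in $H$, but is subnormal in every proper subgroup of $H$ containing it, then it lies in a unique maximal subgroup of $H$.}

Flavell \cite{Fl} relates generation by conjugates to chains of subgroups. Arguments of zipper type, applied to subgroups which are the normal closure in themselves of a given subgroup, appear in Guralnick and Tracey \cite{GT}. What is added here is the count in the second half of the proof.

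\begin{thm}\label{generate}
Under the hypotheses of Theorem \ref{group}, $G$ is generated by $M_1,\dots,M_t$ together with sets $Y_1,\dots,Y_t$, where $|Y_j|\le\kappa(n_j)-2$ and each element of $Y_j$ lies in a conjugate of $M_j$.
\end{thm}

\begin{proof}
Put $H_0=\langle M_1,\dots,M_t\rangle$. Call a subgroup $H\ge H_0$ {\em full} if it is the normal closure of $H_0$ in $H$. Both $H_0$ and $G$ are full. Choose a chain $H_0<H_1<\dots<H_r=G$ of full subgroups which cannot be refined.

Suppose that $H_{i-1}\le L<H_i$. Form the normal closure of $H_0$ in $L$, then the normal closure of $H_0$ in this group, and so on. Every term contains $H_{i-1}$, since $H_{i-1}$ is full. The series ends in a full subgroup, which must therefore be $H_{i-1}$. So $H_{i-1}$ is subnormal in $L$. It is not subnormal in $H_i$, since its normal closure there is $H_i$. Hence it lies in a unique maximal subgroup $L_i$ of $H_i$. Choose an index $j(i)$, and an element $g_i\notin L_i$ of some $H_i$-conjugate of $M_{j(i)}$. Then $H_i=\langle H_{i-1},g_i\rangle$. We take $Y_j=\{g_i:j(i)=j\}$.

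Fix $j$, and let $i_1<\dots<i_e$ be the indices with $j(i)=j$. Put $\Sigma_0=\{M_j\}$. For $1\le h\le e$, let $\Sigma_h$ be the set of $H_{i_h}$-conjugates of $M_j$ not contained in $L_{i_h}$. The sets $\Sigma_0,\dots,\Sigma_e$ are disjoint, because the members of $\Sigma_0,\dots,\Sigma_{h-1}$ lie in $L_{i_h}$. The group $\langle\Sigma_h\rangle$ is normalised by the maximal subgroup $L_{i_h}$ and is not contained in it. It is therefore normal in $H_{i_h}$, and so contains $M_j$.

Now choose an $H_{i_h}$-conjugate $L$ of $L_{i_h}$ which does not contain $M_j$. Each of $\Sigma_0,\dots,\Sigma_h$ generates a group containing $M_j$, and so has a member not contained in $L$. But exactly $|\Sigma_h|$ of the $H_{i_h}$-conjugates of $M_j$ are not contained in $L$. Hence $|\Sigma_h|\ge h+1$. Summing over $h$ gives $n_j\ge\binom{e+2}2$, that is, $e\le\kappa(n_j)-2$.
\end{proof}

\begin{cor}
In Theorem \ref{main}, $\iota\sast M$ is generated by at most $t(\kappa(m)-1)$ of the subgroups $(\bar\iota M)^q$.
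\end{cor}

\noindent Example \ref{ex} with $u=1$ shows that this too is sharp.

\section{Quasisimple groups}\label{simple}

This section contains all that we need from the classification of finite simple groups. Orders, Schur multipliers, and the subgroups and centralisers of small groups are taken from the Atlas \cite{At}. Minimal permutation degrees are taken from \cite[section 3]{GMPS}. We shall use in section \ref{proof} that the multiplier of a non-abelian simple group $T$ has order at most $|T|^{1/2}$.

\begin{prop}\label{qs}
Let $K$ be a finite quasisimple group, and let $U$ be a proper subgroup of index $s$ containing $Z(K)$.
\begin{enumerate}
\item[\rm(a)] If a non-trivial automorphism of $K$ fixes $U$ elementwise, then $|K|\le F(s)/2$.
\item[\rm(b)] If $B\ne1$ is normal in $U$ and $B\cap Z(K)=1$, then $|K|\le f(s,|B|)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T=K/Z(K)$, and let $\tau$ be the order of the universal covering group of $T$. Both statements are clear if $F(s)\ge2\tau$, so assume that $F(s)<2\tau$. We first show that $T$ is in Table \ref{tab}. Suppose that $T$ is not alternating, and let $r$ be the least index of a proper subgroup of $T$. Then $F(r)<2\tau$.

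For $T=L_d(q)$, apart from small cases, $r=(q^d-1)/(q-1)$ and $\tau=|SL_d(q)|<r^{d+1}$, with $\tau\le r^d$ if $q=2$. So Lemma \ref{num}(iv) excludes $d=2$, $q\ge29$; $d=3$, $q\ge7$; $d=4$, $q\ge4$; $d\ge5$, $q\ge3$; and $d\ge8$, $q=2$.

Let $T$ be another classical group, not $Sp_6(2)$, whose natural module has dimension $d$ over a field of order $q$. Then $r>q^{d-2}$ and $\tau<q^{d(d+1)/2}$. If $d\ge9$, then $\tau<r^{d-2}$ and $r\ge\max(495,2^{d-2})\ge9(d-2)^2/2$, which Lemma \ref{num}(iv) excludes. If $d\le8$, then $\tau<r^6$. The inequality $\tau<r^6$ also holds for the exceptional groups of Lie type, the Tits group, and the sporadic groups other than the Mathieu groups. In all these cases Lemma \ref{num}(iv) forces $r<120$.

Besides the groups in the table, this leaves only the following, and each has $F(r)>2\tau$:
\begin{itemize}
\item $L_2(27)$ and $PSU_3(3)$, with $r=28$ and $2\tau<8!$;
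\item $PSU_3(4)$, $PSU_3(5)$, $PSp_4(4)$ and $Sz(8)$, with $r\ge45$ and $2\tau<10!$;
\item $PSU_4(3)$, $\Omega_8^-(2)$, $J_2$ and $HS$, with $r\ge78$ and $2\tau<13!$.
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}\hline
$T$ & $\tau$ & $s<$ & $(s,\beta)$\\ \hline
$A_5$ & $120$ & $12$ & $(5,4),\ (6,5),\ (10,3)$\\
$A_6$ & $2160$ & $21$ & $(6,60),\ (10,9),\ (15,4),\ (20,3)$\\
$A_7$ & $15120$ & $28$ & $(7,360),\ (15,168),\ (21,60)$\\
$A_8$ & $40320$ & $36$ & $(8,2520),\ (15,8),\ (28,360),\ (35,16)$\\
$A_n$, $n\ge9$ & $n!$ & $\binom{n+1}2$ & $(n,(n-1)!/2),\ (\binom n2,(n-2)!/2)$\\
$L_2(7)$ & $336$ & $15$ & $(7,4),\ (8,7),\ (14,4)$\\
$L_2(11)$ & $1320$ & $21$ & $(11,60),\ (12,11)$\\
$L_2(q)$, $q=8,13,16,17,19,23,25$ & $q^3-q$ & $28$ & $(q+1,q)$\\
$L_3(3)$ & $5616$ & $28$ & $(13,9),\ (26,9)$\\
$L_3(4)$ & $967680$ & $45$ & $(21,16)$\\
$L_3(5)$ & $372000$ & $45$ & $(31,25)$\\
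$L_4(3)$ & $12130560$ & $55$ & $(40,27)$\\
$L_d(2)$, $d=5,6,7$ & $<2^{d^2}$ & $153$ & $(2^d-1,2^{d-1})$\\
$PSU_4(2)$ & $51840$ & $36$ & $(27,16)$\\
$Sp_6(2)$ & $2903040$ & $55$ & $(28,25920),\ (36,20160)$\\
$M_{11}$ & $7920$ & $28$ & $(11,360),\ (12,660),\ (22,360)$\\
$M_{12}$ & $190080$ & $45$ & $(12,7920)$\\
$M_{22}$ & $5322240$ & $55$ & $(22,20160)$\\
$M_{23}$ & $10200960$ & $55$ & $(23,443520)$\\
$M_{24}$ & $244823040$ & $78$ & $(24,10200960)$\\ \hline
\end{tabular}
\caption{The cases in which $F(s)<2\tau$ is possible.}\label{tab}
\end{table}

The third column of the table is a bound on $s$ implied by $F(s)<2\tau$. The last column lists the indices $s$ of the proper subgroups of $T$ below that bound, together with the least order $\beta$ of a non-trivial normal subgroup of such a subgroup. For $A_n$, $n\ge9$, these subgroups are the stabilisers of a point or of an unordered pair \cite[Theorem 5.2A]{DM}. For $L_d(2)$ they are the stabilisers of a point or of a hyperplane \cite[Appendix B]{DM}. The other rows are read from \cite{At}.

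(b) Since $B$ embeds as a normal subgroup of $U/Z(K)$, we have $|B|\ge\beta$. With $k=\lfloor\kappa(s)\rfloor$, the inequality $k!\,(\beta/2)^{k-1}\ge\tau$ holds for every entry except $T=A_5$, $s=5$ and $T=L_2(7)$, $s=7$. In these two cases $B$ contains a four-group, which $SL_2(5)$ and $SL_2(7)$ do not, so $K=T$. Finally $f(5,4)>15\cdot2^2=60$ and $f(7,4)\ge24\cdot2^3>168$.

(a) The given automorphism $\theta$ induces a non-trivial automorphism of $T$ centralising $U/Z(K)$. This cannot happen for $L_d(2)$: an automorphism preserving a point or hyperplane stabiliser is inner, and the stabiliser is self-normalising with trivial centre. Inspection of centralisers in the other rows leaves just one possibility. This is that $T=A_n$, $s=\binom n2$, and, under a suitable identification, $U/Z(K)$ is the stabiliser of $\{1,2\}$ and $\theta$ induces conjugation by $(12)$.

A transposition inverts the centre of the triple covers of $A_6$ and $A_7$. In the double cover of $A_n$ it interchanges the two lifts of $(12)(34)$. Since $\theta$ fixes $U$ elementwise, it follows that $Z(K)=1$, and $|K|=n!/2=F(s)/2$.
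\end{proof}

\section{Groups generated by conjugacy classes}\label{proof}

We now prove Theorem \ref{group}. Take a counterexample with $|G|$ least, and then with $t$ least. No $M_j$ can be omitted, so every $a_j\ge2$. Write $Z=Z(G)$.

For a non-trivial normal subgroup $K$ of $G$ put
$$U_j=N_K(M_j),\quad B_j=M_j\cap K,\quad s_j=[K:U_j],\quad b_j=|B_j|,\quad\bar n_j=n_j/s_j=[G:KN_G(M_j)].$$
The image of $M_j$ in $G/K$ has order $a_j/b_j$ and at most $\bar n_j$ conjugates. The theorem holds for $G/K$, so
\begin{equation}\label{star}
|K|>\prod_jR_j,\qquad\mbox{where}\quad R_j=\frac{f(n_j,a_j)}{f(\bar n_j,a_j/b_j)}=\rho_j\,(a_j/2)^{\delta_j}\,b_j^{\kappa(\bar n_j)-1}.
\end{equation}
Here $\rho_j=\rho(s_j,\bar n_j)$ and $\delta_j=\delta(s_j,\bar n_j)$. Note that $R_j\ge b_j\ge1$, and that $R_j\ge\frac34s_jb_j$ by Lemma \ref{num}(i). Since $[U_j,M_j]\le B_j$, we also have
\begin{equation}\label{cent}
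[K:C_K(g)]\le s_jb_j\qquad\mbox{for $g\in M_j$.}
\end{equation}
We drop the index $j$ when only one subgroup $M=M_j$ is being considered.

\step1 {\em $M\cap Z=1$ and $n\ge2$.}

If $M$ contained a normal subgroup $K\ne1$ of $G$, then $|K|=b\le R$, contrary to (\ref{star}).

\step2 {\em Suppose that $N_G(M)$ lies in a subgroup $G_0$ of index $2$, and let $D$ be the normal closure of $M$ in $G_0$. Then $n\ne4$, and $D$ is not transitive on the $G_0$-conjugates of $M$. In particular, $n\ge3$ in all cases.}

Some other $M_i$ contains an element $y\notin G_0$. The normal closure of $M$ in $G$ is $K=DD^y$. Since $C_D(y)\le D\cap D^y$, (\ref{cent}) gives
$$|K|=|D|\,[D:D\cap D^y]\le|D|\,s_ib_i.$$
We may omit $M$ when applying the theorem to $G/K$, and this gives $|K|>f(n,a)R_i$. Therefore $|D|>\frac34f(n,a)$.

If $D$ is transitive on the $n/2$ conjugates, then by minimality and Lemma \ref{num}(i) we have $|D|\le f(n/2,a)\le\frac23f(n,a)$. If $n=4$, then $D$ is generated by two conjugates which normalise each other, so $|D|\le a^2=\frac23f(3,a)$. Both are contradictions. If $n=2$, then $G_0=N_G(M)$ would give the transitive case.

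\step3 {\em $N_G(MZ)=N_G(M)$.}

Suppose that $z$ normalises $MZ=M\times Z$ but not $M$. The projection $L$ of $M^z$ to $Z$ satisfies $1<|L|\le a$ and $M^zL=ML$. So the number $n'$ of conjugates of the image of $M$ in $G/L$ is a proper divisor of $n$. By Step 2, $(n',n)$ is neither $(1,2)$ nor $(2,4)$. Hence $\kappa(n)\ge\kappa(n')+1$; for $n'\ge3$ this follows from $\delta(2,3)=1$. Thus $f(n,a)\ge3(a/2)f(n',a)>|L|f(n',a)$, and the theorem for $G/L$ implies it for $G$.

\medskip
By Step 1, $G$ is not abelian. From now on $K$ is any normal subgroup which is minimal subject to $K\not\le Z$. Put $Z_0=K\cap Z$, so that $V=K/Z_0$ is a chief factor of $G$. If $[K,G]\le Z$, then Steps 3 and 1 give $[K,M_j]\le M_j\cap Z=1$ for all $j$, which is impossible. So
$$K=[K,G].$$
By minimality, one of the following holds. Either $K$ is perfect, and $V\cong T^l$ with $T$ non-abelian simple; or $K'\le Z_0$, $V$ is elementary abelian, and $K$ is a $p$-group.

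\step4 {\em Either every $\bar n_j\ge3$, or $t=1$ and $\bar n_1=1$.}

Suppose that $\bar n\le2$ for $M=M_j$, and put $G_0=KN_G(M)$. Then $KM\lhd G_0\lhd G$. We have $V=[V,M]C_V(M)$. For abelian $V$ this follows from Clifford's theorem, applied twice. For non-abelian $V$ it holds because $[V,M]$ is a product of simple factors, and $M$ centralises the remaining factors. By Step 3, the preimage of $C_V(M)$ lies in $U$, so $K=U[K,M]$. Hence the group $D$ generated by the $G_0$-conjugates of $M$ is transitive on them.

By Step 2 this forces $\bar n=1$, so that $D\lhd G$. If $D\ne G$, then minimality gives $|D|\le f(n_j,a_j)$ and $|G/D|\le\prod_{i\ne j}f(n_i,a_i)$, a contradiction. So $D=G$ and $t=1$.

\medskip
Put $d_j=\lfloor\kappa(\bar n_j)\rfloor-1$. Then
$$\bar n_j\ge\tbinom{d_j+1}2,\qquad R_j\ge\rho_j\,(a_j/2)^{\delta_j}\,b_j^{d_j}.$$
By Theorem \ref{generate}, $G/K$ is generated by the images of the $M_j$ together with, for each $j$, at most $d_j-1$ elements of conjugates of $M_j$.

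\step5 {\em $K$ is not perfect with $l\ge2$.}

Suppose that it is. Then $K$ is a central product of $l$ quasisimple components, permuted transitively by $G/K$. Their centres lie in $Z$ and are conjugate, so each is equal to $Z_0$. Hence $|Z_0|\le|T|^{1/2}$.

For a subgroup or element $H$ of $G$, let $w(H)$ be $l$ minus the number of its orbits on the components. This function is subadditive on joins. Let $w_j$ be the largest value of $w(g)$ for $g\in M_j$, and let $J=\{j:w_j>0\}$. Then
$$l\le\sum_{j\in J}l_j,\qquad\mbox{where}\quad l_j=1+w(M_j)+(d_j-1)w_j.$$
To contradict (\ref{star}) it is enough to show that $|Z_0|\,|T|^{l_j}\le R_j$ for $j\in J$. Fix such a $j$, and write $M=M_j$.

Suppose first that every component moved by $M$ normalises $M$. If $g\in M$ moves the component $E$, then $E=[[E,g],E]\le M$. So $Z_0=1$ by Step 1, and $M$ contains at least $w(M)+1$ components. As $l_j\le d(w(M)+1)$, we get $|T|^{l_j}\le b^d\le R$.

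Otherwise there are two components $E_1,E_2$ not contained in $U$. Each acts as $T$, without fixed points, on the $s$ cosets of $U$ in $K$. The orbits of $E_1$ have a common length, which is at least $5$. Either $E_2$ moves these orbits, and there are at least $5$ of them, or it acts semiregularly on each, and they have length at least $60$. So $s\ge25$.

The average number of components moved by an element of $M$ is $w(M)$, and the identity moves none. So some element moves at least $w(M)+1$ components, and therefore $w(M)+1\le2w_j$. Thus $l_j\le(d+1)w_j$. The centraliser in $T^l$ of an element $g$ has index at least $|T|^{w(g)}$, so (\ref{cent}) gives $|T|^{w_j}\le sb$. Since $M\not\le K$ we have $a\ge2b$. Lemma \ref{num}(iii) now gives
$$|Z_0|\,|T|^{l_j}\le(sb)^{d+3/2}\le\rho_j\,b^{\kappa(n)-1}\le R.$$

\step6 {\em $K$ is not quasisimple.}

Suppose that it is, so that $Z(K)=Z_0\le U$. Choose $M=M_j$ not centralising $K$. If $b=1$, then $M$ centralises $U$, and Proposition \ref{qs}(a) gives $|K|\le F(s)/2\le R$. If $K=G$, then Proposition \ref{qs}(b) gives $|G|\le f(n,a)$. If $b>1$ and $K\ne G$, then $B$ is not central in $K$, so $K$ is generated by the $K$-conjugates of $B$. There are at most $s$ of these, and by minimality
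$$|K|\le f(s,b)=\tfrac12F(s)\,(b/2)^{\kappa(s)-2}\,b\le R.$$
Each case is a contradiction.

\medskip
So $K$ is a $p$-group with $K'\le Z_0$. We estimate $K'$ and $A=K/K'$ separately. For $v\in K\setminus Z_0$, the map $u\mapsto[v,u]$ is a morphism from $K$ to $K'$, with image $I\le Z$, say. The preimage of $Z(K/I)$ is normal in $G$ and contains $v$, so it is $K$. Hence $I=K'$, and
\begin{equation}\label{derived}
|K'|=[K:C_K(v)]\qquad\mbox{for $v\in K\setminus Z_0$.}
\end{equation}
Let $e=e_j$ be the least positive integer such that $MK/K$ is generated by $e$ elements. Then $a\ge2^e$. For $g\in M$, the endomorphism $x\mapsto[x,g]$ of $A$ maps the image of $U$ into the image of $B$. So, modulo the image of $B$, the group $[A,g]$ has order at most $s$. Therefore
\begin{equation}\label{ab}
|[A,g]|\le sb,\qquad|[A,M]|\le s^eb.
\end{equation}

\step7 {\em It is not the case that every $\bar n_j\ge3$.}

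Suppose that it is, so that every $d_j\ge2$. The group $A=[A,G]$ is the product of the groups $[A,g]$, as $g$ runs over any generators of $G/K$. By (\ref{ab}),
$$|A|\le\prod_j\alpha_j,\qquad\mbox{where}\quad\alpha_j=s_j^{e_j+d_j-1}\,b_j^{d_j}.$$
If $s=1$, then $R\ge\alpha$. If $s\ge2$, then Lemma \ref{num}(ii) gives $(a/2)^\delta\ge s^{e-1}(a/2^e)^\delta$, and so
\begin{equation}\label{slack}
R\ge\frac s2\Bigl(\frac a{2^e}\Bigr)^{\delta}\alpha\ge\alpha.
\end{equation}
By (\ref{star}), it follows that $K'\ne1$ and that $R_j<|K'|\,\alpha_j$ for every $j$.

Choose $M=M_j$ acting non-trivially on $V$. We claim that $U$ centralises some $v\in K\setminus Z_0$. If $b>1$, take $1\ne v\in B$; then $v\notin Z_0$ and $[v,U]\le B\cap K'=1$ by Step 1. If $b=1$, then $M$ centralises $U$. So do the $K$-conjugates of $M$, since $U\ge Z_0$ is normal in $K$. Hence $U$ centralises every commutator $[u,g]$ with $u\in K$ and $g\in M$, and one of these lies outside $Z_0$. This proves the claim, and (\ref{derived}) shows that $|K'|$ divides $s$.

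In particular $s\ge2$ and $\delta\ge1$. Comparison of (\ref{slack}) with $R<|K'|\,\alpha$ now gives
\begin{equation}\label{tight}
|K'|=s,\qquad(a/2^e)^\delta<2.
\end{equation}
So $a<2^{e+1}$. As $M\not\le K$ we have $a/b\ge2^e$, and hence $b=1$. Thus $M$ needs $e$ generators, so $a$ is a product of at least $e$ primes, and $a=2^e$ or $a=3\cdot2^{e-1}$. A Sylow $2$-subgroup of $M$ needs $e$ or $e-1$ generators respectively, and so is elementary abelian.

Suppose that an involution $g\in M$ acts non-trivially on $V$, and choose $u\in K$ with $v=[u,g]\notin Z_0$. We have seen that $U\le C_K(v)$, and (\ref{derived}) and (\ref{tight}) give $U=C_K(v)$. So $v\in U$ and $v^g=v$. But $v^g=v^{-1}$, so $v^2=1$ and $p=2$. Then $u^2\in Z_0$, and $1=[u^2,g]=v^uv$. Hence $u\in C_K(v)=U$ and $v=1$, a contradiction.

It follows that $a=3\cdot2^{e-1}$, and that an element of order $3$ in $M$ acts non-trivially on $V$. Its fixed space cannot have index $2$, so $s\ge3$. Then $\delta\ge\kappa(9)-3>1.77$, and $(a/2^e)^\delta>1.5^{1.77}>2$, contrary to (\ref{tight}).

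\step8 {\em The final contradiction.}

We now have $t=1$, and $\bar n=1$ for every choice of $K$. Hence $KM\lhd G$, so $G=KM$, and $V$ is an irreducible $M$-module. As $U/Z_0$ is a proper submodule, $U=Z_0$. Thus $b=1$, $n=s=|V|$, and
$$R=\tfrac12F(n)\,(a/2)^{\kappa(n)-2}.$$
The subgroup $C_M(V)Z_0$ is normal in $G$ and normalises $M$. If it were not central, we could choose $K$ inside it, and for this choice $\bar n=n\ge3$. So $C_M(V)=1$ by Step 1.

By (\ref{derived}) and (\ref{ab}), $|K'|\le n/p$ and $|A|=|[A,M]|\le n^e$. If $M$ is soluble we can say more. A minimal normal subgroup $S$ of $M$ is then a $p'$-group with $C_V(S)=1$. So $A=[A,S]\times Z_0/K'$, and $A=[A,M]$ forces $Z_0=K'$. Thus $|K|\le n^2/p$ for soluble $M$. The cases are now as follows.
\begin{itemize}
\item If $n\ge16$, then $2^{\kappa(n)-2}\ge n$ because $\delta(16,1)>4$, and $F(n)>2n^2$. Hence $R\ge n^{e+1}\ge|K|$.
\item If $n$ is prime, then $M$ is cyclic and $|K|\le n\le F(n)/2\le R$.
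\item If $n=9$, then $M\le GL_2(3)$ is soluble and $|K|\le27<F(9)/2\le R$.
\item If $n=8$, then $(a,e)$ is $(7,1)$, $(21,2)$ or $(168,2)$, and $|K|\le4\cdot8^e\le3a^2\le R$.
\item If $n=4$, then $M$ is $C_3$ or $S_3$, and $|K|\le8<4.8\cdot1.5^{1.37}<R$.
\end{itemize}
Each case contradicts (\ref{star}). This completes the proof of Theorem \ref{group}, and with it that of Theorem \ref{main}.\hfill$\Box$

\end{document}
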